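# A short proof of the ratio formula for zeta-determinants of Dirac Laplacians with APS boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Park–Wojciechowski showed that the ratio of the zeta-determinants of two Dirac Laplacians, with Atiyah–Patodi–Singer conditions given by involutions $\sigma_1,\sigma_2$, is $\det(C(0)-\sigma_1)/\det(C(0)-\sigma_2)$, where $C(0)$ is the scattering matrix. We give a short elementary proof. The numerator and the denominator come from the two endpoints of one path of finite matrices, and the endpoint at infinity is found by a single application of Green's formula.

## 1. Introduction

### Setting

Let $M$ be a compact Riemannian manifold with boundary $Y$, and let $D$ be a compatible Dirac operator on a Hermitian Clifford bundle over $M$. Assume that all structures are products on a collar $(-a,0]\times Y$, $a>0$, on which
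$$D=G(\partial_u+B),\qquad G^*=-G,\quad G^2=-I,\quad B^*=B,\quad GB=-BG .$$
Here $\partial_u$ points outward, $B$ is a Dirac operator on $Y$, and $G,B$ do not depend on $u$. Let $P_<$ be the negative spectral projection of $B$, and put
$$V=\ker B=V_+\oplus V_-,\qquad G=\pm i\ \text{ on }V_\pm .$$
Let $\Pi$ be the orthogonal projection onto $V$. Write $M_r=M\cup([0,r]\times Y)$ and $M_\infty=M\cup([0,\infty)\times Y)$, and extend $D$ by the product formula.

Let $\sigma_1,\sigma_2$ be unitary involutions of $V$ that anticommute with $G$. They interchange $V_+$ and $V_-$, so these spaces have the same dimension $l$. Let $D_j$ be $D$ with domain
$$\{\varphi\in H^1(M):\ P_<(\varphi|_Y)=0,\ \ (I-\sigma_j)\Pi(\varphi|_Y)=0\},$$
and let $\Delta_j=D_j^2$.

We take from the literature only the two facts that define the objects in the theorem.

**(A) The determinant** ([BW], [Mü], [GS], [W]). The operator $D_j$ is self-adjoint, with discrete spectrum and smooth eigensections. For large $\operatorname{Re}s$ the operator $\Delta_j^{-s}$ is trace class. The function $\zeta_j(s)=\operatorname{Tr}\Delta_j^{-s}$ extends meromorphically to $\mathbb C$ and is regular at $0$. One sets $\operatorname{Det}\Delta_j=e^{-\zeta_j'(0)}$.

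**(B) The scattering matrix** ([Mü, §4], at energy zero). The map $C=C(0)$ is a unitary involution of $V$ anticommuting with $G$, with the following property. For each $v\in V_+$ there is a smooth solution $Ev$ of $D(Ev)=0$ on $M_\infty$, linear in $v$, which on $[0,\infty)\times Y$ has the form
$$Ev=v+Cv+\theta,\qquad \theta\in L^2,\quad \Pi\,\theta(u,\cdot)=0 .$$

**Theorem** ([L, Theorems 1.2 and 1.3]). *If $\Delta_1$ and $\Delta_2$ are invertible, then*
$$\frac{\operatorname{Det}\Delta_1}{\operatorname{Det}\Delta_2}=\frac{\det(C-\sigma_1)}{\det(C-\sigma_2)} .$$
*For every $r>0$ the corresponding operators on $M_r$ are invertible, and their determinants have this same ratio.*

### Earlier proofs

- Lee [L] uses the Burghelea–Friedlander–Kappeler gluing formula, zeta-determinants of Dirichlet-to-Neumann operators, energy derivatives of generalized eigensections, and the limit $r\to\infty$.
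- Park and Wojciechowski [PW1, PW2] compute the limit $r\to\infty$ through heat kernel estimates and an analysis of small eigenvalues. They obtain independence of $r$ from the theorem of Scott and Wojciechowski [SW].
- Scott [S, Theorem A] proves a more general comparison formula, for a Grassmannian of pseudodifferential boundary conditions. His proof uses the Calderón projection, resolvent trace expansions, a reduction of the Laplacian to a first-order system, and the evaluation of a regularized limit.
- Loya and Park [LP] prove relative formulas without the invertibility hypothesis, in work relating these determinants to those of the $b$-calculus.

### What is new

The contribution is the proof. It gives the full theorem, in every dimension, with no gluing formula, adiabatic limit, pseudodifferential calculus, parametrix or asymptotic expansion.

We construct a path $F(t)$, $0\le t\le\infty$, of invertible $l\times l$ matrices and show that
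$$F(0)=(I-\sigma_1C)|_{V_+},\qquad F(\infty)=(I-\sigma_2C)|_{V_+},\qquad \frac{\operatorname{Det}\Delta_1}{\operatorname{Det}\Delta_2}=\left|\frac{\det F(0)}{\det F(\infty)}\right|^2 .$$

Writing a relative resolvent trace as a logarithmic derivative is an idea of M. G. Krein. Its use for zeta-determinants is also well established; see Forman [F], Scott [S], Hillairet–Kokotov [HK] and Liou [Li]. Steps 3 and 4 below follow that scheme and are proved in full.

The difficult part of the scheme is normally the behaviour at infinity, for which [S] uses resolvent expansions and [HK] a heat kernel parametrix. Our observation is that this difficulty disappears if one uses the first-order operator on the imaginary axis and splits the boundary values along $V_+\oplus V_-$. Green's formula then gives exponential convergence directly (Step 2). This sharpens the classical argument that the characteristic function of a symmetric operator is a contraction.

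## 2. Proof of the theorem

Inner products are linear in the first variable. Put
$$\mathcal H=\{\varphi\in H^1(M):P_<(\varphi|_Y)=0\}.$$
For $\varphi\in\mathcal H$, write $\Pi(\varphi|_Y)=\varphi_++\varphi_-$ with $\varphi_\pm\in V_\pm$. Define bounded maps
$$b_j:\mathcal H\to V_+,\qquad b_j\varphi=\varphi_+-\sigma_j\varphi_- .$$
Then $\operatorname{Dom}D_j=\ker b_j$.

Let $X_j=(I-\sigma_jC)|_{V_+}$, an endomorphism of $V_+$. The map $C-\sigma_j$ is Hermitian and off-diagonal with respect to $V_+\oplus V_-$, and its block $V_+\to V_-$ is $-\sigma_jX_j$. Hence
$$\det(C-\sigma_j)=(-1)^l\,|\det X_j|^2. \tag{1}$$

### Step 1. The path

On the cylinder, the component of a solution of $D\varphi=0$ in the $\mu$-eigenspace of $B$ has the form $e^{-\mu u}c_\mu$. For $\varphi=Ev$, the condition $\theta\in L^2$ forces $c_\mu=0$ for $\mu<0$. Restricting to $M$, we therefore get a linear map
$$E:V_+\to\mathcal H,\qquad DE=0,\qquad b_jE=X_j .$$
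Each $X_j$ is invertible: if $X_jv=0$, then $Ev\in\ker D_j=0$, so $v=(Ev)_+=0$.

For $t\ge0$ let $R_j=R_j(t)=(D_j-it)^{-1}$. By the closed graph theorem and the resolvent identity, this is a smooth family of bounded maps $L^2\to\mathcal H$, and $R_j'=iR_j^2$. Define
$$K(t)=E+itR_2E:V_+\to\mathcal H,\qquad F(t)=b_1K(t):V_+\to V_+ .$$
These definitions give
$$(D-it)K=0,\qquad b_2K=X_2,\qquad K'=iR_2K,\qquad F(0)=X_1. \tag{2}$$
Each $F(t)$ is invertible: if $F(t)v=0$, then $Kv\in\ker(D_1-it)=0$, so $X_2v=b_2Kv=0$ and $v=0$.

### Step 2. The endpoint at infinity

Let $t>0$, $q=e^{-2at}$ and $\varphi=K(t)v$. Since $G$ maps the positive spectral subspace of $B$ to the negative one, and $P_<(\varphi|_Y)=0$, Green's formula reads
$$2it\|\varphi\|^2=\langle D\varphi,\varphi\rangle-\langle\varphi,D\varphi\rangle=\langle G\varphi|_Y,\varphi|_Y\rangle=i\big(|\varphi_+|^2-|\varphi_-|^2\big).$$
On the collar, $f(u)=\Pi\varphi(u,\cdot)$ solves $Gf'=itf$, so $f(u)=e^{tu}\varphi_++e^{-tu}\varphi_-$. Therefore
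$$|\varphi_+|^2-|\varphi_-|^2=2t\|\varphi\|^2\ \ge\ 2t\int_{-a}^0|f(u)|^2\,du=(1-q)|\varphi_+|^2+(q^{-1}-1)|\varphi_-|^2 .$$
After cancellation this is
$$|\varphi_-|\le q\,|\varphi_+|. \tag{3}$$

By (2), $\varphi_+=X_2v+\sigma_2\varphi_-$. Since $\|X_2\|\le2$, inequality (3) gives $|\varphi_-|\le q(2|v|+|\varphi_-|)$. Also
$$(F(t)-X_2)v=(b_1-b_2)\varphi=(\sigma_2-\sigma_1)\varphi_- .$$
Combining the two,
$$\|F(t)-X_2\|\le\frac{4}{e^{2at}-1}.$$

Put $h(t)=\log|\det F(t)|^2$. We have shown that $h$ is smooth on $[0,\infty)$ and that
$$h(0)=\log|\det X_1|^2,\qquad h(\infty)=\log|\det X_2|^2,\qquad h(t)-h(\infty)=O(e^{-2at}). \tag{4}$$

### Step 3. The resolvent trace

For $g\in L^2$, the section $\psi=R_2g-KF^{-1}b_1R_2g$ lies in $\mathcal H$ and satisfies $(D-it)\psi=g$ and $b_1\psi=0$. So $\psi=R_1g$, that is,
$$R_1-R_2=-KF^{-1}b_1R_2 .$$
This operator has rank at most $l$. By (2), $b_1R_2K=-iF'$, and cyclicity of the trace gives
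$$\operatorname{Tr}(R_1-R_2)=i\operatorname{tr}(F^{-1}F'). \tag{5}$$

Write $\operatorname{Im}A=(A-A^*)/2i$, and set
$$Q(t)=2\operatorname{Im}(R_1-R_2)=2t(\Delta_1+t^2)^{-1}-2t(\Delta_2+t^2)^{-1}.$$
The rank of $Q(t)$ is at most $2l$, so its trace norm $\|Q(t)\|_1$ is at most $2l$ times its operator norm. For the same reason $Q$ is continuous in trace norm. From (5) and the invertibility of the $\Delta_j$ we obtain, for some constant $c$,
$$\operatorname{Tr}Q(t)=h'(t),\qquad \|Q(t)\|_1\le \frac{c\,t}{1+t^2}. \tag{6}$$

### Step 4. The zeta functions

Let $T(s)=\Delta_1^{-s}-\Delta_2^{-s}$. For $x>0$ and $0<\operatorname{Re}s<1$,
$$x^{-s}=\frac{\sin\pi s}{\pi}\int_0^\infty t^{-2s}\,\frac{2t}{x+t^2}\,dt .$$
By the spectral theorem,
$$T(s)=\frac{\sin\pi s}{\pi}\int_0^\infty t^{-2s}Q(t)\,dt .$$
By (6), $T$ is holomorphic with values in the trace class on the strip $0<\operatorname{Re}s<1$. The identity
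$$T(2s)=\Delta_1^{-s}\,T(s)+T(s)\,\Delta_2^{-s}$$
doubles the width of any such strip, so the same holds on the half-plane $\operatorname{Re}s>0$. There $\operatorname{Tr}T=\zeta_1-\zeta_2$, because this is true for large $\operatorname{Re}s$. Hence
$$\zeta_1(s)-\zeta_2(s)=\frac{\sin\pi s}{\pi}\int_0^\infty t^{-2s}h'(t)\,dt\qquad(0<\operatorname{Re}s<1).$$

Integrating by parts on $[1,\infty)$ turns the last integral into
$$\int_0^1t^{-2s}h'(t)\,dt+h(\infty)-h(1)+2s\int_1^\infty t^{-2s-1}\big(h(t)-h(\infty)\big)\,dt .$$
By (4) and (6), this expression is holomorphic for $\operatorname{Re}s<1$. Its value at $s=0$ is $h(\infty)-h(0)$. Thus $\zeta_1'(0)-\zeta_2'(0)=h(\infty)-h(0)$, and by (4) and (1),
$$\frac{\operatorname{Det}\Delta_1}{\operatorname{Det}\Delta_2}=e^{h(0)-h(\infty)}=\frac{|\det X_1|^2}{|\det X_2|^2}=\frac{\det(C-\sigma_1)}{\det(C-\sigma_2)} .$$

### Step 5. Independence of the cylinder length

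Suppose $D\varphi=0$ on $M_r$ and $\varphi$ satisfies the $\sigma_j$-condition at $u=r$. In the notation of Step 1, this condition says that $c_\mu=0$ for $\mu<0$ and $\sigma_jc_0=c_0$. It therefore also holds at $u=0$, so $\varphi|_M\in\ker D_j=0$. Then every $c_\mu$ vanishes, and $\varphi=0$.

So both operators on $M_r$ are invertible. Property (B) is unchanged by the shift $u\mapsto u-r$, so it holds for $M_r$ with the same $C$. Applying Steps 1–4 to $M_r$ gives the same ratio. $\blacksquare$

## 3. A by-product: the eta invariant

The proof above used the imaginary part of (5). In the invertible case, the real part gives the companion formula of Lesch–Wojciechowski [LW] and Müller [Mü], including its integer part. Exact formulas of this kind are known; see Kirk–Lesch [KL].

Let $\eta_j(s)$ be the continuation of $\operatorname{Tr}(D_j|D_j|^{-s-1})$ from large $\operatorname{Re}s$. Since $X_j$ is invertible, the unitary map $\sigma_jC|_{V_+}$ has eigenvalues $e^{i\alpha_{jk}}$ with $0<\alpha_{jk}<2\pi$, $k=1,\dots,l$.

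**Proposition.** *If $D_1$ and $D_2$ are invertible, then*
$$(\eta_1-\eta_2)(0)=\frac1\pi\sum_{k=1}^l(\alpha_{1k}-\alpha_{2k})\ \equiv\ -\frac1{\pi i}\log\det(\sigma_2\sigma_1|_{V_+})\pmod{2\mathbb Z}.$$

*Proof.* The map $v\mapsto(K(t)v)_+$ is the identity at $t=0$, and it is injective for $t>0$ by (2) and (3). So the equation $(Kv)_-=S(t)(Kv)_+$ defines a smooth family $S(t):V_+\to V_-$. It satisfies
$$S(0)=C|_{V_+},\qquad \|S(t)\|\le e^{-2at},\qquad F=(I-\sigma_1S)(I-\sigma_2S)^{-1}X_2 .$$
For all $t\geq0$, the eigenvalues of $I-\sigma_jS(t)$ lie in the open right half-plane. Using the principal logarithm, put
$$\omega(t)=\operatorname{Im}\operatorname{tr}\big[\log(I-\sigma_1S(t))-\log(I-\sigma_2S(t))\big].$$
Then $\omega(t)=O(e^{-2at})$. Since $\arg(1-e^{i\alpha})=(\alpha-\pi)/2$, we have $\omega(0)=\frac12\sum_k(\alpha_{1k}-\alpha_{2k})$.

The operator
$$\operatorname{Re}(R_1-R_2)=D_1(\Delta_1+t^2)^{-1}-D_2(\Delta_2+t^2)^{-1}$$
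has rank at most $2l$ and trace norm $O((1+t)^{-1})$. By (5), its trace is $-\omega'(t)$. For real $x\neq0$ and $0<\operatorname{Re}s<1$,
$$x|x|^{-s-1}=\frac2\pi\cos\frac{\pi s}2\int_0^\infty t^{-s}\frac{x}{x^2+t^2}\,dt .$$
Hence $W(s)=D_1|D_1|^{-s-1}-D_2|D_2|^{-s-1}$ is holomorphic with values in the trace class on this strip. The identity
$$W(2s)=W(s)|D_1|^{-s}+D_2|D_2|^{-s-1}\,T(s/2)$$
extends this to $\operatorname{Re}s>0$. As in Step 4, it follows that
$$\eta_1(s)-\eta_2(s)=-\frac2\pi\cos\frac{\pi s}2\int_0^\infty t^{-s}\omega'(t)\,dt\qquad(0<\operatorname{Re}s<1),$$
and that the right side continues to $s=0$ with value $\frac2\pi\omega(0)$. This proves the equality. The congruence follows from $(\sigma_2C)(\sigma_1C)^{-1}=\sigma_2\sigma_1$. $\blacksquare$
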